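\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\N}{\mathrm{N}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Prob}{\mathbf{P}}
\DeclareMathOperator{\Exp}{\mathbf{E}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

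\title{The Exact Order in Soundararajan's Inequality\\ for Hecke Eigenvalues and Euler Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Soundararajan completed the proof of arithmetic quantum unique ergodicity on the modular surface by showing that $\sum_{n\le x/y}|f(n)|^2\ll y^{-1/2}(1+\log y)\sum_{n\le x}|f(n)|^2$ for every function $f$ that satisfies the Hecke relations. He observed that this is best possible except perhaps for the logarithm. We remove the logarithm and thereby determine the exact order of the ratio of the two sums. More generally, we show that the exact order is $y^{-1/d}$ for Euler products of any degree $d$, over any number field and for any positive moment, with no hypothesis on the size of the coefficients. If the Hecke relations are imposed only on a Chebotarev set of density $\delta>0$, the exact order is $y^{-1/d}(\log 2y)^{1-\delta}$. The proof uses the recurrence given by the Hecke polynomial to write $|f|^\kappa$ as a non-negative combination of dilates of elementary multiplicative functions, all of which have partial sums of the same order of magnitude.
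\end{abstract}

\section{Introduction}

\subsection{Motivation}
In \cite{lindenstrauss}, Lindenstrauss proves the quantum unique ergodicity conjecture of Rudnick and Sarnak \cite{rudnick-sarnak} for Hecke--Maass forms on the modular surface, up to the possibility that part of the mass escapes into the cusp. Soundararajan \cite{sound} excludes this possibility by means of an inequality that involves only the Hecke relations. Call a multiplicative function $f\colon \Z_{>0}\to\C$ \emph{Hecke-multiplicative} if $\sum_{k\ge0}f(p^k)z^k=(1-f(p)z+z^2)^{-1}$ for every prime $p$. By \cite[Thm.~3]{sound}, every such function satisfies
\begin{equation}\label{eq:sound}
\sum_{n\le x/y}|f(n)|^2\le 10^8\,\frac{1+\log y}{\sqrt y}\sum_{n\le x}|f(n)|^2,\qquad 1\le y\le x.
\end{equation}
The strength of \eqref{eq:sound} is its uniformity. No bound on $f(p)$ is assumed, and $x$ may be arbitrarily small compared with the conductor of the automorphic form from which $f$ comes. The argument has since been adapted to Hilbert modular varieties by Zaman \cite{zaman} and to hyperbolic $4$-manifolds by de Faveri and Shem-Tov \cite{defaveri-shemtov}.

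As noted in \cite{sound}, the function with $f(p)=0$ for all $p$ shows that the factor $y^{-1/2}$ cannot be improved. This leaves the true order of the ratio in \eqref{eq:sound} undetermined between $y^{-1/2}$ and $y^{-1/2}\log y$. It is also indicated there that the method has analogues for $|f(n)|$ in place of $|f(n)|^2$ and for Euler products of higher degree, where the same question arises. The question is delicate, because a logarithmic factor does become necessary under a slight weakening of the hypotheses (see Remark~\ref{rem:delicate}).

\subsection{Main results}
We determine the true order in all of these settings.

\paragraph{Euler products of degree $d$.}
Let $F$ be a number field. By an ideal we mean a non-zero ideal of $\cO_F$. We write $\N\n$ for the norm of $\n$ and reserve the letter $\p$ for prime ideals. Multiplicative functions on ideals take the value $1$ at $\cO_F$. Fix an integer $d\ge1$, a real number $\kappa>0$ and a set $\cP$ of prime ideals. Unless stated otherwise, implied constants may depend on $F$, $\cP$, $d$ and $\kappa$.

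\begin{defn}[Degree $d$ on $\cP$]
A complex-valued multiplicative function $f$ on ideals has \emph{degree $d$ on $\cP$} if for every $\p\in\cP$ there are $\alpha_1,\dots,\alpha_d\in\C$, depending on $\p$, such that
\begin{equation}\label{eq:euler}
\sum_{k\ge0}f(\p^k)z^k=\prod_{i=1}^d(1-\alpha_iz)^{-1}\qquad\text{and}\qquad|\alpha_1\cdots\alpha_d|\ge1.
\end{equation}
The first equality is one of formal power series. Nothing is required at the primes outside $\cP$.
\end{defn}

We call $\cP$ \emph{thick} if
$$
\liminf_{x\to\infty}\sum_{\substack{\p\in\cP\\ x<\N\p\le x^2}}\frac1{\N\p}>0,
$$
and we measure the complement of $\cP$ by
$$
E(y)=\prod_{\substack{\p\notin\cP\\ \N\p\le y}}\Big(1+\frac1{\N\p}\Big).
$$
A set that contains all but finitely many primes is thick and has $E(y)\asymp1$. A Chebotarev set of density $\delta>0$ is thick and has $E(y)\asymp(\log 2y)^{1-\delta}$.

\paragraph{The growth inequality.}
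For $x>0$, put $S_f(x)=\sum_{\N\n\le x}|f(\n)|^\kappa$. Our main result is the following:

\begin{thm}[Exact Order of Growth]\label{thm:main}
Let $\cP$ be thick. Then, for all $y\ge1$,
$$
\sup_f\ \sup_{x\ge1}\ \frac{S_f(x/y)}{S_f(x)}\ \asymp\ \frac{E(y)}{y^{1/d}},
$$
where $f$ runs over all multiplicative functions of degree $d$ on $\cP$.
\end{thm}

\noindent The case $F=\Q$ and $d=\kappa=2$ settles the question raised above:

\begin{cor}\label{cor:sound}
There is an absolute constant $C$ such that every Hecke-multiplicative function satisfies
$$
\sum_{n\le x/y}|f(n)|^2\le\frac{C}{\sqrt y}\sum_{n\le x}|f(n)|^2\qquad\text{for all }x>0\text{ and }y\ge1.
$$
\end{cor}

\begin{rem}\label{rem:delicate}
Theorem~\ref{thm:main} shows that a power of $\log y$ is unavoidable if the Hecke relations are dropped on a Chebotarev set of positive density. It is also unavoidable if the second condition in \eqref{eq:euler} is weakened to $|\alpha_1\cdots\alpha_d|\ge c$ with $0<c<1$. Indeed, for the Euler factors $(1-cz^d)^{-1}$ over $\Q$, the sum $S_f(y)$ has order $y^{1/d}(\log 2y)^{c^\kappa-1}$. To remove the logarithm, it is therefore not enough to know that one of $|f(\p)|,\dots,|f(\p^d)|$ is bounded away from zero. One has to use the constant term of the Hecke polynomial without loss.
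\end{rem}

\begin{rem}
The theorem applies to the coefficients of the standard $L$-function of any automorphic representation of $\GL_d$ over $F$ with unitary central character. The constant then depends only on $F$, $d$, $\kappa$ and the set of ramified primes. No bound towards the Ramanujan conjecture is used.
\end{rem}

\paragraph{Superposition of elementary functions.}
The proof of \eqref{eq:sound} in \cite{sound} examines an extremal value of $y$. We instead derive Theorem~\ref{thm:main} from a structural statement about $|f|^\kappa$.

A family of real numbers $w=(w_\p)_{\p\in\cP}$ is called \emph{admissible} if
$$
0\le w_\p\le\frac1{\N\p}\qquad\text{and}\qquad\sum_{\p\in\cP}\Big(\frac1{\N\p}-w_\p\Big)<\infty.
$$
A \emph{pattern} is an arbitrary function $j\colon\cP\to\{1,\dots,d\}$. Given $w$ and $j$, the \emph{elementary function} $e_j$ is the multiplicative function defined by
$$
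\sum_{k\ge0}e_j(\p^k)z^k=
\begin{cases}
1+w_\p\,(\N\p)^{j(\p)/d}z^{j(\p)}&\text{if }\p\in\cP,\\
1&\text{otherwise.}
\end{cases}
$$
For instance, if $w_\p=1/\N\p$ and $j(\p)=d$ for all $\p\in\cP$, then $e_j$ is the indicator function of the $d$th powers of the squarefree ideals composed of primes in $\cP$.

\begin{thm}[Superposition]\label{thm:super}
There is an admissible family $w$, depending only on $F$, $\cP$, $d$ and $\kappa$, with the following property. For every $f$ of degree $d$ on $\cP$ there are real numbers $c(\m)\ge0$ and patterns $j_\m$, indexed by the ideals $\m$, such that
$$
|f(\n)|^\kappa=\sum_{\m\mid\n}c(\m)\,e_{j_\m}(\n\m^{-1})\qquad\text{for every ideal }\n.
$$
\end{thm}

\noindent We have no control over the patterns that occur. The next theorem shows that none is needed.

\begin{thm}[Mean Values of Elementary Functions]\label{thm:mean}
Let $\cP$ be thick and let $w$ be admissible. Then, for every pattern $j$ and every $x\ge1$,
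$$
\sum_{\N\n\le x}e_j(\n)\asymp\frac{x^{1/d}}{E(x)}.
$$
The implied constants depend on $F$, $\cP$, $d$ and $w$, but not on $j$.
\end{thm}

\paragraph{Mass in the cusp.}
For a Hecke--Maass cusp form $\phi$ on $\SL_2(\Z)$ and for $Y>0$, let
$$
m_\phi(Y)=\int_Y^\infty\!\!\int_0^1|\phi(x+iy)|^2\,\frac{dx\,dy}{y^2}.
$$
Corollary~\ref{cor:sound} removes the logarithm from the uniform estimate for this mass given in \cite{sound}.

\begin{cor}\label{cor:cusp}
With the constant $C$ of Corollary~\ref{cor:sound}, we have $m_\phi(TY)\le CT^{-1/2}m_\phi(Y)$ for all $\phi$, all $Y>0$ and all $T\ge1$. In particular, $m_\phi(T)\le CT^{-1/2}\|\phi\|_2^2$.
\end{cor}

\begin{rem}
Corollary~\ref{cor:sound} remains sharp if $f$ is restricted to the eigenvalues of Maass forms, since finitely many of these eigenvalues can be made simultaneously as small as we please \cite{sarnak}. We do not claim that Corollary~\ref{cor:cusp} is sharp. The hyperbolic area above height $T$ has order $T^{-1}$, and our method does not give a uniform bound of that order.
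\end{rem}

\subsection{Outline of the article}
In Section~\ref{sec:local} we study the coefficients of a single Euler factor. We decompose their absolute values into shifted binomials and deduce Theorem~\ref{thm:super}. In Section~\ref{sec:mean} we prove Theorem~\ref{thm:mean}, where the main point is a lower bound that holds for every pattern. Section~\ref{sec:proof} combines the two results to prove Theorem~\ref{thm:main} and Corollary~\ref{cor:cusp}.

\section{Local Decomposition of an Euler Factor}\label{sec:local}

Throughout this section, $\alpha_1,\dots,\alpha_d$ are complex numbers, not all zero, and $M=\max_i|\alpha_i|$. We write
$$
\prod_{i=1}^d(1-\alpha_iz)=\sum_{i=0}^db_iz^i\qquad\text{and}\qquad\prod_{i=1}^d(1-\alpha_iz)^{-1}=\sum_{k\ge0}h_kz^k.
$$
Thus $|b_d|=|\alpha_1\cdots\alpha_d|$, and
\begin{equation}\label{eq:rec}
h_{k+d}+b_1h_{k+d-1}+\dots+b_dh_k=0,\qquad k\ge0.
\end{equation}

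\subsection{Bounding a coefficient by its successors}
If $|b_d|\ge1$ and $M$ is bounded, then \eqref{eq:rec} bounds $h_k$ in terms of the next $d$ coefficients. If $M$ is large, then \eqref{eq:rec} may have rapidly decaying solutions, and we must show that $(h_k)$ is not close to one of them.

\begin{lem}\label{lem:top}
There is a constant $B\ge1$, depending only on $d$, such that
$$
|h_k|\le B\max_{1\le j\le d}M^{-j}|h_{k+j}|\qquad\text{for all }k\ge0.
$$
\end{lem}

\begin{proof}
Implied constants in this proof depend only on $d$. Since $h_k$ is homogeneous of degree $k$ in the $\alpha_i$, we may assume that $M=1$. Fix $k$ and put $H=\max_{1\le j\le d}|h_{k+j}|$.

At most $d-1$ of the $\alpha_i$ have modulus less than $1$. Hence there is $r\in\{2^{-1},\dots,2^{-d}\}$ such that no $\alpha_i$ has modulus in $(r/2,r]$. Let $\beta_1,\dots,\beta_{d'}$ be those $\alpha_i$ of modulus greater than $r$, and let $\gamma_1,\dots,\gamma_{d''}$ be the others. Then $d'\ge1$ and $d'+d''=d$. Define $h'_n$ and $h''_n$ by
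$$
\prod_{i=1}^{d'}(1-\beta_iz)^{-1}=\sum_{n\ge0}h'_nz^n\qquad\text{and}\qquad\prod_{i=1}^{d''}(1-\gamma_iz)^{-1}=\sum_{n\ge0}h''_nz^n.
$$
We have
\begin{equation}\label{eq:conv}
h_k=\sum_{n=0}^kh'_{k-n}h''_n\qquad\text{and}\qquad|h''_n|\le(n+1)^d(r/2)^n.
\end{equation}
The identity $\sum_n h'_nz^n=\prod_i(1-\gamma_iz)\sum_n h_nz^n$ expresses $h'_n$ through $h_n,\dots,h_{n-d''}$ with bounded coefficients. Therefore
\begin{equation}\label{eq:window}
|h'_n|\ll H\qquad\text{for }k+d''+1\le n\le k+d.
\end{equation}

We now read the sequence $(h'_n)$ backwards. Put $s_l=h'_{k+d-l}$ for $0\le l\le k+d$. By \eqref{eq:window}, the terms $s_0,\dots,s_{d'-1}$ are $\ll H$. The analogue of \eqref{eq:rec} for $(h'_n)$, divided by its last coefficient, says that the coefficient of $z^l$ in $\prod_i(1-\beta_i^{-1}z)\sum_l s_lz^l$ vanishes for $d'\le l\le k+d$. Thus
$$
\sum_{l=0}^{k+d}s_lz^l\equiv R(z)\prod_{i=1}^{d'}(1-\beta_i^{-1}z)^{-1}\pmod{z^{k+d+1}}
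$$
for a polynomial $R$ of degree less than $d'$. Since $|\beta_i^{-1}|<r^{-1}\le2^d$, the coefficients of $R$ are $\ll H$, and it follows that $|s_l|\ll H(l+1)^dr^{-l}$. In particular,
$$
|h'_{k-n}|=|s_{d+n}|\ll H(n+1)^dr^{-n},\qquad0\le n\le k.
$$
Inserting this into \eqref{eq:conv} gives $|h_k|\ll H\sum_{n\ge0}(n+1)^{2d}2^{-n}\ll H$.
\end{proof}

The constant $B$ is too large a loss for our purposes. The next lemma confines any substantial loss to steps of length less than $d$.

\begin{lem}\label{lem:dichotomy}
Suppose that $|\alpha_1\cdots\alpha_d|\ge1$ and put $A=(1+B)^d$. Let $0<\varepsilon<1$ and $k\ge0$. Then at least one of the following holds:
\begin{enumerate}
\item[(i)] $|h_{k+j}|\ge\varepsilon|h_k|$ for some $j$ with $1\le j<d$;
\item[(ii)] $|h_{k+d}|\ge(1-A\varepsilon)|h_k|$.
\end{enumerate}
\end{lem}

\begin{proof}
If $M\ge B$, Lemma~\ref{lem:top} gives $j\in\{1,\dots,d\}$ with $|h_{k+j}|\ge M^jB^{-1}|h_k|\ge|h_k|$, so (i) or (ii) holds. If $M<B$, then $\sum_i|b_i|\le(1+M)^d\le A$. Assuming that (i) fails, we obtain from \eqref{eq:rec} that
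$$
|h_k|\le|b_dh_k|\le|h_{k+d}|+\sum_{j=1}^{d-1}|b_{d-j}|\,|h_{k+j}|\le|h_{k+d}|+A\varepsilon|h_k|,
$$
which is (ii).
\end{proof}

\subsection{Decomposition into binomials}
Put $\theta=\min\big(1/(4d),\,1/(4d\kappa)\big)$.

\begin{prop}\label{prop:binomial}
There is $q_0>1$, depending only on $d$ and $\kappa$, with the following property. Let $q\ge q_0$, let $w=q^{-1}(1-q^{-\theta})$, and suppose that $|\alpha_1\cdots\alpha_d|\ge1$. Then there are real numbers $c_k\ge0$ with $c_0=1$, and integers $j_k\in\{1,\dots,d\}$, such that
\begin{equation}\label{eq:binomial}
\sum_{k\ge0}|h_k|^\kappa q^{-k/d}z^k=\sum_{k\ge0}c_kz^k\big(1+wz^{j_k}\big).
\end{equation}
\end{prop}

\begin{proof}
Write $a_k=|h_k|^\kappa q^{-k/d}$ and $\varepsilon=q^{-1/(2d\kappa)}$. Both $\varepsilon$ and $q^{-1/(2d)}$ are at most $q^{-2\theta}$. We can therefore choose $q_0$ so that, for $q\ge q_0$, we have $A\varepsilon<1$ and
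\begin{equation}\label{eq:budget}
(1-q^{-\theta})\Big((1-A\varepsilon)^{-\kappa}+(d-1)q^{-1/(2d)}\Big)\le1.
\end{equation}
Apply Lemma~\ref{lem:dichotomy} to each $k$. If (i) holds, let $j_k$ be an index $j$ as in (i). Otherwise let $j_k=d$. In the first case
$$
a_{k+j_k}\ge q^{-1/(2d)}q^{-(d-1)/d}a_k=q^{-1+1/(2d)}a_k,
$$
and in the second case $a_{k+d}\ge(1-A\varepsilon)^\kappa q^{-1}a_k$. Consequently,
\begin{equation}\label{eq:step}
wa_k\le(1-q^{-\theta})\,a_{k+j_k}\cdot
\begin{cases}
q^{-1/(2d)}&\text{if }j_k<d,\\
(1-A\varepsilon)^{-\kappa}&\text{if }j_k=d.
\end{cases}
\end{equation}

Identity \eqref{eq:binomial} is equivalent to the recursion
$$
c_k=a_k-w\sum_{\substack{0\le i<k\\ i+j_i=k}}c_i,
$$
which we take as the definition of $c_k$. It gives $c_0=a_0=1$. We show by induction that $0\le c_k\le a_k$. The sum contains at most one index $i$ with $j_i=d$ and at most $d-1$ indices with $j_i<d$. For each of them $0\le c_i\le a_i$ by the induction hypothesis. By \eqref{eq:step} and \eqref{eq:budget}, the quantity subtracted from $a_k$ lies between $0$ and $a_k$. This completes the induction.
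\end{proof}

\subsection{Proof of Theorem~\ref{thm:super}}
For $\p\in\cP$ with $\N\p\ge q_0$, put $w_\p=(\N\p)^{-1}(1-(\N\p)^{-\theta})$. For every other prime, put $w_\p=0$. The family $(w_\p)_{\p\in\cP}$ is admissible because $\sum_\p(\N\p)^{-1-\theta}$ converges.

Let $f$ have degree $d$ on $\cP$. For every prime $\p$ there are numbers $c_{\p,k}\ge0$ with $c_{\p,0}=1$, and integers $j_{\p,k}\in\{1,\dots,d\}$, such that
\begin{equation}\label{eq:localsuper}
\sum_{k\ge0}|f(\p^k)|^\kappa z^k=\sum_{k\ge0}c_{\p,k}z^k\Big(1+w_\p(\N\p)^{j_{\p,k}/d}z^{j_{\p,k}}\Big).
\end{equation}
If $w_\p\ne0$, this follows from \eqref{eq:binomial} with $q=\N\p$ upon replacing $z$ by $q^{1/d}z$. If $w_\p=0$, we take $c_{\p,k}=|f(\p^k)|^\kappa$ and $j_{\p,k}=d$.

For an ideal $\m=\prod_\p\p^{k_\p}$, define
$$
c(\m)=\prod_\p c_{\p,k_\p}\qquad\text{and}\qquad j_\m(\p)=j_{\p,k_\p}\quad(\p\in\cP).
$$
Let $\n=\prod_\p\p^{n_\p}$. Compare the coefficients of $z^{n_\p}$ in \eqref{eq:localsuper} and multiply over the primes dividing $\n$. The left-hand sides give $|f(\n)|^\kappa$. On the right-hand side, a choice of $k_\p\le n_\p$ for each $\p\mid\n$ is a choice of a divisor $\m$ of $\n$, and it contributes $c(\m)e_{j_\m}(\n\m^{-1})$. This proves the theorem. \qed

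\section{Mean Values of the Elementary Functions}\label{sec:mean}

We now prove Theorem~\ref{thm:mean}. In this section $\cP$ is thick, $w$ is admissible and $j$ is a pattern. All constants may depend on $F$, $\cP$, $d$ and $w$, and none depends on $j$.

\subsection{Passing to the logarithmic scale}

\paragraph{Sums over primes.}
We need two standard consequences of the prime ideal theorem \cite[Thm.~8.9]{montgomery-vaughan}. For $u\ge0$,
\begin{equation}\label{eq:primes}
\sum_{e^u\le\N\p\le e^{u+1}}\frac1{\N\p}\ll\frac1{1+u}\qquad\text{and}\qquad\sum_{\N\p\le e^u}\frac1{\N\p}=\log(1+u)+O(1).
\end{equation}
Put
$$
\Pi(u)=\prod_{\substack{\p\in\cP\\ \N\p\le e^u}}(1+w_\p).
$$
The second estimate in \eqref{eq:primes} and the admissibility of $w$ give
\begin{equation}\label{eq:Pi}
\Pi(u)\,E(e^u)\asymp1+u\qquad\text{and}\qquad\Pi(Ku)\ll K\,\Pi(u)\quad(K\ge1).
\end{equation}

\paragraph{The measure attached to a pattern.}
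For $\p\in\cP$, put $t_\p=j(\p)\log\N\p$. If $t_\p\in[t,t+1]$, then $\log\N\p\in[t/i,\,t/i+1]$ for some $i\in\{1,\dots,d\}$. The first estimate in \eqref{eq:primes} therefore gives
\begin{equation}\label{eq:density}
\sum_{\substack{\p\in\cP\\ t\le t_\p\le t+1}}w_\p\ll\frac1{1+t},\qquad t\ge0.
\end{equation}
For a finite subset $I\subset\cP$, write $w_I=\prod_{\p\in I}w_\p$ and $t_I=\sum_{\p\in I}t_\p$. For any subset $\cQ\subset\cP$, define a measure on $[0,\infty)$ by
$$
\mu_\cQ=\sum_{I\subset\cQ\text{ finite}}w_I\,\delta_{t_I},
$$
where $\delta_t$ is the unit mass at $t$, and put $\mu=\mu_\cP$. Then
\begin{equation}\label{eq:integral}
\sum_{\N\n\le e^u}e_j(\n)=\int_{[0,u]}e^{t/d}\,d\mu(t).
\end{equation}
By \eqref{eq:Pi}, Theorem~\ref{thm:mean} asserts that this integral has order $e^{u/d}\,\Pi(u)/(1+u)$ for $u\ge0$.

\subsection{The upper bound}
We insert the weight $\log\N\n$, as in the work of Hall \cite{hall} and of Halberstam and Richert \cite{halberstam-richert}.

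\begin{lem}\label{lem:upper}
We have $\mu\big((u-1,u]\big)\ll\Pi(u)/(1+u)$ for all $u\ge0$.
\end{lem}

\begin{proof}
If $t_I\le u$, then every $\p\in I$ has $\N\p\le e^u$. Hence $\mu([0,u])\le\Pi(u)$, which suffices for $u\le2$. For $u>2$, we remove one prime from $I$ and use \eqref{eq:density} to obtain
$$
(u-1)\,\mu\big((u-1,u]\big)\le\sum_{u-1<t_I\le u}w_I\sum_{\p\in I}t_\p\le\sum_{t_{I'}\le u}w_{I'}\sum_{\substack{\p\in\cP\\ u-1<t_{I'}+t_\p\le u}}w_\p t_\p\ll\mu([0,u])\le\Pi(u).\qedhere
$$
\end{proof}

\subsection{The lower bound}
The points $t_\p$ may avoid long intervals at every scale, so we must show that their sums nevertheless reach every location with the expected frequency. A related problem, for integers composed of primes from a given set, is studied in \cite{gkm, matomaki-shao}. In our situation we may use as many summands as we like, and a local limit theorem suffices.

\paragraph{A uniform local limit theorem.}
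The following lemma is a form of the classical local limit theorem for densities (see \cite[Ch.~VII]{petrov}). We include the proof because we need uniformity in the distribution.

\begin{lem}\label{lem:llt}
For every $D\ge1$ there is an integer $k_0(D)\ge2$ with the following property. Let $X$ be a random variable with values in $[0,1]$, with mean $m$ and with a density bounded by $D$. If $k\ge k_0(D)$, then the sum of $k$ independent copies of $X$ has a continuous density $\rho_k$, and
$$
\rho_k(km+x)\ge\frac1{3\sqrt k}\qquad\text{for }|x|\le1.
$$
\end{lem}

\begin{proof}
Let $\varphi(\xi)=\Exp e^{i\xi(X-m)}$, and let $Y$ be the difference of two independent copies of $X$. Then $Y$ takes values in $[-1,1]$, has a density bounded by $D$, and satisfies $|\varphi(\xi)|^2=\Exp\cos(\xi Y)$.

For $\xi\ne0$, put $\eta=\min(|\xi|,1)/(12D)$. The set of $y\in[-1,1]$ for which $\xi y$ is within $\eta$ of $2\pi\Z$ is covered by at most $|\xi|+2$ intervals of length $2\eta/|\xi|$. Its measure is thus at most $6\eta/\min(|\xi|,1)=1/(2D)$. It follows that $\cos(\xi Y)\le\cos\eta$ with probability at least $1/2$, and so $|\varphi(\xi)|^2\le1-\eta^2/6$. Hence there is $c>0$, depending only on $D$, such that
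\begin{equation}\label{eq:charfun}
|\varphi(\xi)|\le\exp\big(-c\min(\xi^2,1)\big),\qquad\xi\in\R.
\end{equation}
By Plancherel's theorem, $\int_\R|\varphi|^2\le2\pi D$. For $k\ge2$, Fourier inversion then gives a continuous density with
$$
\sqrt k\,\rho_k(km+x)=\frac1{2\pi}\int_\R\varphi(\xi/\sqrt k)^k\,e^{-i\xi x/\sqrt k}\,d\xi.
$$

Since $1/\sqrt{2\pi}>0.39$, we can fix $R=R(D)$ such that
$$
\frac1{2\pi}\int_{|\xi|\le R}e^{-\xi^2/2}\,d\xi-\frac1{2\pi}\int_{|\xi|>R}e^{-c\xi^2}\,d\xi>0.39.
$$
By \eqref{eq:charfun}, the range $|\xi|>\sqrt k$ contributes at most $D\sqrt k\,e^{-c(k-2)}$ in absolute value, and the integrand is bounded by $e^{-c\xi^2}$ for $R<|\xi|\le\sqrt k$. Finally, $|X-m|\le1$ gives $\varphi(\xi)=1-\sigma^2\xi^2/2+O(|\xi|^3)$ with an absolute constant, where $\sigma^2\le1$ is the variance of $X$. On $|\xi|\le R$ the integrand is therefore $e^{-\sigma^2\xi^2/2}+o(1)$ as $k\to\infty$, uniformly in $\xi$, in $X$ and in $|x|\le1$. Since $e^{-\sigma^2\xi^2/2}\ge e^{-\xi^2/2}$, we conclude that $\sqrt k\,\rho_k(km+x)\ge1/3$ once $k$ is large in terms of $D$.
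\end{proof}

\paragraph{Reaching a prescribed location.}
We let the small primes supply the mass $\Pi(u)$, and we use a single block of larger primes to move this mass to a bounded neighborhood of $u$.

\begin{prop}\label{prop:lower}
There are constants $K$ and $u_0$ such that $\mu\big([u-K-1,u]\big)\gg\Pi(u)/u$ for all $u\ge u_0$.
\end{prop}

\begin{proof}
Let $K$ be a large integer, to be fixed below, and put $L=u/K$. We take $u$ large in terms of $K$. Consider the disjoint sets
$$
\cR=\{\p\in\cP\colon\N\p\le e^L\}\qquad\text{and}\qquad\cQ=\{\p\in\cP\colon e^L<\N\p\le e^{2L}\}.
$$
Since $\cP$ is thick and $w$ is admissible, there is a constant $\delta\in(0,1]$ such that $W=\sum_{\p\in\cQ}w_\p\ge\delta$ whenever $L$ is large.

\medskip
\noindent\textbf{The primes in $\cR$.} The measure $\mu_\cR$ has total mass $\Pi(L)$. By \eqref{eq:primes}, the probability measure $\mu_\cR/\Pi(L)$ has mean
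$$
\sum_{\p\in\cR}\frac{w_\p t_\p}{1+w_\p}\le d\sum_{\N\p\le e^L}\frac{\log\N\p}{\N\p}\le C_1L,
$$
where $C_1$ does not depend on $K$. If $K\ge4C_1$, Markov's inequality gives
\begin{equation}\label{eq:small}
\mu_\cR\big([0,u/2]\big)\ge\tfrac12\,\Pi(L).
\end{equation}

\medskip
\noindent\textbf{The primes in $\cQ$.} Choose $\p\in\cQ$ at random with probability $w_\p/W$. Let $T$ be the sum of $t_\p$ and an independent random variable that is uniform on $[0,1]$. Then $L\le T\le2dL+1\le3dL$. By \eqref{eq:density} and $W\ge\delta$, the density of $T$ is $\ll1/L$. Thus $T/(3dL)$ takes values in $[0,1]$ and has a density bounded by a constant $D\ge1$ that does not depend on $K$. We now fix
$$
K\ge\max\big(4C_1,\ 6d(k_0(D)+1)\big).
$$

Let $v\in[u/2,u]$ and put $k=\lfloor v/\Exp T\rfloor$. Since $L\le\Exp T\le3dL$, we have $k_0(D)\le k\le K$, and every point of $[v-1,v]$ is within $3dL$ of $k\Exp T$. Let $T_1,\dots,T_k$ be independent copies of $T$, with underlying primes $\p_1,\dots,\p_k$. Lemma~\ref{lem:llt} gives
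$$
\Prob\big(T_1+\dots+T_k\in[v-1,v]\big)\ge\frac1{3dL}\cdot\frac1{3\sqrt k}\ge\frac1{9du}.
$$
The probability that two of the $\p_i$ coincide is at most $K^2\max_{\p\in\cQ}w_\p/W\le K^2\delta^{-1}e^{-u/K}$, which is less than $1/(18du)$ for large $u$. So, with probability at least $1/(18du)$, the $\p_i$ are distinct and $t_{\p_1}+\dots+t_{\p_k}\in[v-K-1,v]$. A given $k$-element subset $I\subset\cQ$ equals $\{\p_1,\dots,\p_k\}$ with probability $k!\,w_I/W^k$. It follows that
\begin{equation}\label{eq:block}
\mu_\cQ\big([v-K-1,v]\big)\ge\frac{W^k}{k!}\cdot\frac1{18du}\ge\frac{\delta^K}{18d\,K!}\cdot\frac1u,\qquad v\in[u/2,u].
\end{equation}

\medskip
\noindent\textbf{Conclusion.} Since $\cR$ and $\cQ$ are disjoint, we have $\mu\ge\mu_{\cR\cup\cQ}=\mu_\cR*\mu_\cQ$. By \eqref{eq:small}, \eqref{eq:block} and \eqref{eq:Pi},
$$
\mu\big([u-K-1,u]\big)\ge\int_{[0,u/2]}\mu_\cQ\big([u-s-K-1,\,u-s]\big)\,d\mu_\cR(s)\gg\frac{\Pi(L)}u\gg\frac{\Pi(u)}u.\qedhere
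$$
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mean}}
The intervals $(u-n-1,u-n]$, for integers $0\le n\le u$, cover $[0,u]$. By Lemma~\ref{lem:upper}, the monotonicity of $\Pi$ and the inequality $1+u\le(1+n)(1+u-n)$,
$$
\int_{[0,u]}e^{t/d}\,d\mu(t)\ll e^{u/d}\,\Pi(u)\sum_{0\le n\le u}\frac{e^{-n/d}}{1+u-n}\ll e^{u/d}\,\frac{\Pi(u)}{1+u}.
$$
For $u\ge u_0$, the reverse inequality follows from Proposition~\ref{prop:lower} by restricting the integral to $[u-K-1,u]$. For $0\le u<u_0$, it holds because $\mu$ has an atom of mass $1$ at $0$. By \eqref{eq:Pi} and \eqref{eq:integral}, this proves the theorem. \qed

\section{The Growth Inequality and Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{The upper bound for the ratio}
Let $w$ be admissible, and write $S_j(x)=\sum_{\N\n\le x}e_j(\n)$. We first check that
\begin{equation}\label{eq:elementary}
S_j(x/y)\ll\frac{E(y)}{y^{1/d}}\,S_j(x)\qquad\text{for all }x>0\text{ and }y\ge1,
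\end{equation}
uniformly in the pattern $j$. If $x<y$, the left-hand side vanishes. If $x\ge y$, Theorem~\ref{thm:mean} gives
$$
\frac{S_j(x/y)}{S_j(x)}\ll\frac1{y^{1/d}}\cdot\frac{E(x)}{E(x/y)}.
$$
By \eqref{eq:primes}, we have $E(t^2)\ll E(t)$ for $t\ge1$. If $x\ge y^2$, then $x\le(x/y)^2$ and so $E(x)\ll E(x/y)$. If $x<y^2$, then $E(x)\ll E(y)$. Since $E\ge1$, in both cases $E(x)/E(x/y)\ll E(y)$. This proves \eqref{eq:elementary}.

Now take $w$ as in Theorem~\ref{thm:super}, and let $f$ have degree $d$ on $\cP$. Summing the identity of that theorem over $\N\n\le x$, we get
$$
S_f(x)=\sum_\m c(\m)\,S_{j_\m}(x/\N\m),
$$
where only finitely many terms are non-zero. The coefficients $c(\m)$ are non-negative, and neither they nor the patterns $j_\m$ depend on $x$. Applying \eqref{eq:elementary} term by term yields
$$
S_f(x/y)\ll\frac{E(y)}{y^{1/d}}\,S_f(x),
$$
with a constant that does not depend on $f$. This is the upper bound in Theorem~\ref{thm:main}. It contains Corollary~\ref{cor:sound}, since a Hecke-multiplicative function has degree $2$ on the set of all rational primes, for which $E(y)=1$.

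\subsection{The lower bound for the ratio}
We use the natural extension of the example in \cite{sound}. Let $f_0$ have Euler factor $(1+(-z)^d)^{-1}$ at the primes of $\cP$ and Euler factor $1$ elsewhere. Then $f_0$ has degree $d$ on $\cP$, and $|f_0|^\kappa$ is the indicator function of the $d$th powers of the ideals composed of primes in $\cP$.

Take $w_\p=1/\N\p$ and $j(\p)=d$ for all $\p\in\cP$. Every ideal is the product of a square $\fa^2$ and a squarefree ideal. By \eqref{eq:elementary} and the bound $E(t)\ll\log2t$,
$$
S_{f_0}(y)\le\sum_\fa S_j\big(y/(\N\fa)^{2d}\big)\ll S_j(y)\sum_\fa\frac{\log(2\N\fa)}{(\N\fa)^2}\ll S_j(y)\ll\frac{y^{1/d}}{E(y)}.
$$
Since $S_{f_0}(1)=1$, the choice $f=f_0$ and $x=y$ gives a ratio $\gg E(y)y^{-1/d}$. This completes the proof of Theorem~\ref{thm:main}. \qed

\subsection{Proof of Corollary~\ref{cor:cusp}}
We follow the deduction in \cite{sound}. Let $\lambda(n)$ be the Hecke eigenvalues of $\phi$, normalized so that $\lambda$ is Hecke-multiplicative, and let $1/4+r^2$ be its Laplace eigenvalue. The Fourier expansion of $\phi$ is
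$$
\phi(x+iy)=\sqrt y\sum_{n\ge1}\lambda(n)K_{ir}(2\pi ny)\big(a_+e^{2\pi inx}+a_-e^{-2\pi inx}\big)
$$
for some $a_\pm\in\C$. By Parseval's identity and the substitution $t=ny$,
$$
m_\phi(Y)=\big(|a_+|^2+|a_-|^2\big)\int_0^\infty|K_{ir}(2\pi t)|^2\sum_{n\le t/Y}|\lambda(n)|^2\,\frac{dt}t.
$$
Applying Corollary~\ref{cor:sound} under the integral, with $x=t/Y$ and $y=T$, gives $m_\phi(TY)\le CT^{-1/2}m_\phi(Y)$. The region $0\le x<1$, $y>1$ injects into the modular surface, so $m_\phi(1)\le\|\phi\|_2^2$. The second assertion follows. \qed

\end{document}
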